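\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\dimfs}{\mathrm{dim}_{FS}}
\newcommand{\Dimfs}{\mathrm{Dim}_{FS}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Direct Weyl Criterion for Finite-State Dimension\\ and a Sharp Form of Rauzy's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite-state dimension measures how far the digits of a real number can be compressed by finite automata. Lutz, Nandakumar and Pulari extended Weyl's criterion for normality to all finite-state dimensions. Their criterion needs the complex subsequence limits of the Weyl averages at all frequencies, and recovers the dimension from the measures which these limits determine. The classical criterion needs only the amount of cancellation. \emph{Does cancellation determine every finite-state dimension?}

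We show that it does if sums over subsets of the indices are allowed. We give an exact formula for the dimension in terms of mean squares of such sums, with an error bound that holds at every finite length. The absolute values of the complete sums, in contrast, determine the dimension within a factor of $2$, and no smaller factor works in all bases.

We also determine the exact effect of adding a fixed real to a normal number: \emph{for every $y$, the values of $\dimfs(x+y)$ for normal $x$ form the interval $[1-\Dimfs(y),1]$, and the infimum of $\Dimfs(x+y)$ is $1-\dimfs(y)$.} Hence the known bounds on the dimension of a sum are optimal for each individual $y$. Rauzy's theorem on deterministic numbers says that the first interval is a point exactly when $\Dimfs(y)=0$. The proof uses a transport inequality on cyclic groups with leading constant $1$.
\end{abstract}

\section{Introduction}

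The finite-state dimension $\dimfs(x)$ and strong dimension $\Dimfs(x)$ of a real number are the lower and upper compression ratios of its base-$b$ expansion under lossless finite-state compressors \cite{DLLM,AHLM}. A number is normal exactly when its finite-state dimension is $1$ \cite{SS,BHV}. Write $e(t)=e^{2\pi it}$. By Weyl's criterion \cite{Weyl}, $x$ is normal if and only if the averages
\[
S_n(k;x)=\frac1n\sum_{j=0}^{n-1}e(kb^jx)
\]
tend to $0$ for every integer $k\ne0$.

Lutz, Nandakumar and Pulari \cite{LNP} found a criterion for all dimensions. Along any subsequence on which all the averages converge, the limits are the Fourier coefficients of a measure. They proved that $\dimfs(x)$ and $\Dimfs(x)$ are the infimum and the supremum of the R\'enyi dimensions of these measures. To apply this, one has to know the limits, including their phases, and reconstruct the measures. The usual methods for exponential sums give much less, namely bounds on absolute values. So we ask: \emph{can the dimension be read from the sizes of finitely many exponential sums at a time?}

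Our criterion does this. For a set $A$ of indices let $S_A(k;x)$ be the average of $e(kb^jx)$ over $j\in A$, and let $E_K(A)$ be the mean of $|S_A(k;x)|^2$ over $|k|<K$, with Fej\'er weights.

\begin{theorem*}[Informal statement of Theorem \ref{thm:criterion}]
For every $x$,
\[
\dimfs(x)=\lim_{K\to\infty}\ \liminf_{n\to\infty}\ \max_{\mathcal P}\ \sum_{A\in\mathcal P}\frac{|A|}{n}\cdot\frac{\log(1/E_K(A))}{\log K},
\]
where $\mathcal P$ ranges over the partitions of $\{0,\dots,n-1\}$. The same formula with $\limsup$ gives $\Dimfs(x)$. For $K=b^l$ and every $n$, the maximum equals the normalized entropy of the first $n$ blocks of length $l$, up to $O(\log\log K/\log K)$.
\end{theorem*}

We also give a formula which uses only the complete sums $S_n(k;x)$, but with their phases. It involves the von Neumann entropy of their Toeplitz matrix. The idea that this entropy detects dimension is due to Guarneri \cite{Guarneri}, who proved it for a fixed exactly scaling measure; Bach \cite{Bach} gives related comparisons with Shannon entropy. Here we need an estimate that is uniform over all measures.

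One would like to dispense with both the phases and the subsets. We show that this is impossible, and we find how much is lost.

\begin{theorem*}[Informal statement of Theorem \ref{thm:moduli}]
Suppose that $|S_n(k;x)|-|S_n(k;y)|\to0$ for every $k$. Then $\dimfs(x)$ and $\dimfs(y)$ are within a factor of $2$ of each other. Every pair of values in $[0,1]$ within a factor of $2$ occurs, up to an error $O(1/\log b)$. In every base, the only values of the dimension which the numbers $|S_n(k;x)|$ can always recognize are $0$ and $1$.
\end{theorem*}

The factor $2$ is thus the best one valid in all bases. We do not determine the exact set of pairs in a single fixed base.

\subsection{Applications to arithmetic}

Doty, Lutz and Nandakumar \cite{DLN} proved that adding a rational, or multiplying by a nonzero rational, preserves both dimensions. The main application in \cite{LNP} bounds the dimensions of $x+y$ when $x$ and $y$ satisfy an independence condition. Becher, Carton and Figueira \cite{BCF}, and Bergelson and Downarowicz \cite{BD}, proved with no such condition that
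\begin{equation}\label{eq:known}
|\dimfs(x+y)-\dimfs(x)|\le\Dimfs(y),\qquad |\Dimfs(x+y)-\Dimfs(x)|\le\Dimfs(y).
\end{equation}
Examples of pairs showing sharpness are given in \cite{BD}. For an arbitrary given $y$, the only converse we know of is qualitative. It is Rauzy's theorem \cite{Rauzy}: if $\Dimfs(y)>0$, then $x+y$ fails to be normal for some normal $x$. Manai \cite{Manai} recently extended that theorem to absolute normality. We determine the size of the failure, for every $y$ and in every base.

\begin{theorem*}[Informal statement of Theorem \ref{thm:rauzy}]
Fix any real $y$ and let $x$ range over the normal numbers. Then $\dimfs(x+y)$ takes exactly the values in $[1-\Dimfs(y),1]$. Also, $\Dimfs(x+y)$ takes every value in $(1-\dimfs(y),1]$ and no value below $1-\dimfs(y)$. The remaining endpoint is attained for some $y$ and not for others.
\end{theorem*}

This yields a second Weyl criterion, in which the averages vanish as they do in the classical one: $\dimfs(y)\ge s$ if and only if the Weyl averages of $y$ can be made to tend to $0$ by adding numbers of strong dimension at most $1-s+\epsilon$, for every $\epsilon>0$.

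\subsection{Organization of the article}

Section \ref{sec:prelim} collects notation and known facts. Section \ref{sec:criterion} proves the criterion, and Section \ref{sec:moduli} treats the absolute values of complete sums. Section \ref{sec:arith} contains the results on addition. It does not depend on Sections \ref{sec:criterion} and \ref{sec:moduli}.

\section{Preliminaries}\label{sec:prelim}

We work in a base $b\ge2$. Logarithms are natural, and constants in $O(\cdot)$ are absolute. Reals are taken modulo $1$, as points of $\T=[0,1)$. We write $\|t\|$ for the distance from $t$ to $\Z$, $\lambda$ for Lebesgue measure, and $\widehat\mu(k)=\int e(kt)\,d\mu(t)$. The digits of $x$ are $x_i=\lfloor b^{i+1}x\rfloor\bmod b$ for $i\ge0$, and $x_i^j$ is the string $x_i\cdots x_j$. Shannon entropy and mutual information are $H$ and $I$. Comparing an integer-valued variable $T$ with the weights $(1+|m|)^{-2}$ gives
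\begin{equation}\label{eq:moment}
H(T)\le2\,\E\log(1+|T|)+\log3 .
\end{equation}

\begin{definition}[\cite{BHV,KS}]
Let $H_l(x_0^{n-1})$ be the entropy of the empirical distribution of the length-$l$ substrings of $x_0^{n-1}$, divided by $l\log b$. For $l\mid n$, define $H^d_l(x_0^{n-1})$ in the same way from the $n/l$ disjoint blocks. Then
\[
\dimfs(x)=\inf_l\liminf_{n\to\infty}H_l(x_0^{n-1}),\qquad \Dimfs(x)=\inf_l\limsup_{n\to\infty}H_l(x_0^{n-1}).
\]
We call $x$ \emph{regular} if the two are equal.
\end{definition}

In both formulas $\inf_l$ may be replaced by $\lim_{l\to\infty}$, and $H_l$ by $H_l^d$ (see \cite{KS} and \cite[Appendix B]{LNP}). In particular, the dimensions and normality are unchanged when $b$ is replaced by a power of $b$.

Let $\nu_n^x=\frac1n\sum_{j<n}\delta_{b^jx}$, whose Fourier coefficients are the $S_n(k;x)$. For a probability measure $\mu$ on $\T$, let $\bH_K(\mu)$ be the entropy of $\lfloor Kt\rfloor$ when $t$ has law $\mu$. Then $\bH_{b^l}(\nu^x_n)=l\log b\cdot H_l(x_0^{n+l-2})$. Also $|\bH_K-\bH_{K'}|\le\log(b+1)$ for $K\le K'\le bK$. Hence
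\begin{equation}\label{eq:scales}
\dimfs(x)=\lim_{K\to\infty}\liminf_{n\to\infty}\frac{\bH_K(\nu_n^x)}{\log K},\qquad
\Dimfs(x)=\lim_{K\to\infty}\limsup_{n\to\infty}\frac{\bH_K(\nu_n^x)}{\log K}.
\end{equation}
For $t,t'\in\T$, the integers $\lfloor Kt\rfloor$ and $\lfloor Kt'\rfloor$ determine $\lfloor K(t-t')\rfloor\bmod K$ up to a borrow of $0$ or $1$, and likewise for sums. With \eqref{eq:scales}, this proves \eqref{eq:known} and shows that $x$ and $-x$ have the same dimensions. If $\check\mu$ is the reflection of $\mu$, it also gives
\begin{equation}\label{eq:conv}
\bH_K(\mu)-\log2\le\bH_K(\mu*\check\mu)\le2\bH_K(\mu)+\log2 .
\end{equation}

Let $\W_x$ be the set of weak limit points of $\langle\nu_n^x\rangle$. Its members are invariant under $t\mapsto bt$. For an invariant measure, $h(\mu)=\lim_K\bH_K(\mu)/\log K$ exists and is the Kolmogorov--Sinai entropy divided by $\log b$. It is an affine function of $\mu$. The criterion of \cite{LNP} reads as follows.

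\begin{theorem}[\cite{LNP}]\label{thm:lnp}
$\dimfs(x)=\inf_{\mu\in\W_x}h(\mu)$ and $\Dimfs(x)=\sup_{\mu\in\W_x}h(\mu)$.
\end{theorem}

We shall build numbers by copying digits. Suppose that expansions of $x$ and $x'$ agree on an interval $J$ of positions. If $j\in J$ and $J$ has $d$ elements that are at least $j$, then $\|b^jx-b^jx'\|\le b^{-d}$. So for every real $w$,
\begin{equation}\label{eq:copy}
\sum_{j\in J}e(kb^j(x+w))=\sum_{j\in J}e(kb^j(x'+w))+O(|k|).
\end{equation}

\begin{lemma}\label{lem:mix}
Let $y,x^{(1)},\dots,x^{(m)}\in\T$, and let $(\theta_1,\dots,\theta_m)$ be a probability vector. There is an $x$ such that for all $k\in\Z$ and $w\in\{0,y\}$,
\[
S_n(k;x+w)-\sum_i\theta_iS_n(k;x^{(i)}+w)\to0 .
\]
\end{lemma}
\begin{proof}
Cut the positions into consecutive intervals $J_1,J_2,\dots$ with $|J_r|=r$. On $J_r$ copy the digits of $x^{(i_r)}$, where the $i_r$ are independent with law $\theta$. The sums $\sum_{j\in J_r}e(kb^j(x^{(i_r)}+w))$ are independent and bounded by $r$. Since $\sum_r r^2/r^4<\infty$, Kolmogorov's strong law shows that the first $R$ of them add up to their expectation plus $o(R^2)$, almost surely. The errors from \eqref{eq:copy} and from an incomplete last interval total $O(|k|\sqrt n)$. There are countably many pairs $(k,w)$, so almost every choice works.
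\end{proof}

\section{A direct Weyl criterion for finite-state dimension}\label{sec:criterion}

For a probability measure $\mu$ on $\T$, define
\[
\rho_K(\mu)=\frac1K\bigl(\widehat\mu(k-k')\bigr)_{0\le k,k'<K},\qquad V_K(\mu)=-\tr\bigl(\rho_K(\mu)\log\rho_K(\mu)\bigr).
\]
The matrix is positive semidefinite with trace $1$, and $V_K$ is its von Neumann entropy.

\begin{definition}
Let $V_{n,K}(x)=V_K(\nu_n^x)$; this is a function of the numbers $S_n(k;x)$ with $|k|<K$. For nonempty $A\subseteq\{0,\dots,n-1\}$ let
\[
S_A(k;x)=\frac1{|A|}\sum_{j\in A}e(kb^jx),\qquad E_K(A)=\frac1K\sum_{|k|<K}\Bigl(1-\frac{|k|}K\Bigr)|S_A(k;x)|^2 .
\]
Let $Q_{n,K}(x)$ be the maximum of $\sum_{A\in\mathcal P}\frac{|A|}n\log\frac1{E_K(A)}$ over all partitions $\mathcal P$ of $\{0,\dots,n-1\}$.
\end{definition}

\begin{theorem}[Direct Weyl criterion]\label{thm:criterion}
For all $x\in\T$, $n\ge1$ and $K\ge3$,
\[
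V_{n,K}(x)=\bH_K(\nu_n^x)+O(1)\quad\text{and}\quad \bH_K(\nu^x_n)-\log\log K-O(1)\le Q_{n,K}(x)\le V_{n,K}(x).
\]
Consequently
\[
\dimfs(x)=\lim_{K\to\infty}\liminf_{n\to\infty}\frac{Q_{n,K}(x)}{\log K}=\lim_{K\to\infty}\liminf_{n\to\infty}\frac{V_{n,K}(x)}{\log K},
\]
and the same formulas with $\limsup$ give $\Dimfs(x)$.
\end{theorem}

We use three standard facts about the von Neumann entropy of a positive semidefinite matrix $\rho$ of trace $1$ \cite[Chapters 11 and 12]{NC}. It is concave in $\rho$. It is at most the Shannon entropy of the diagonal of $\rho$ in any orthonormal basis. Finally, \emph{Holevo's bound} holds: if $\rho=\sum_j\Pr(J=j)\rho_j$ with $\rho_j$ of the same kind, and if given $J=j$ the law of $R$ is the diagonal of $\rho_j$ in a fixed orthonormal basis, then $I(J;R)$ is at most the von Neumann entropy of $\rho$.

Let $F(u)=\bigl|\frac1K\sum_{k=0}^{K-1}e(ku)\bigr|^2$, so that $F(u)\le\min\{1,(2K\|u\|)^{-2}\}$. If $\lfloor Kt\rfloor-\lfloor Kt'\rfloor\equiv d\pmod K$ with $|d|\le K/2$, then $\|t-t'\|\ge(|d|-1)/K$, and therefore
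\begin{equation}\label{eq:fejer}
F(t-t')\le\frac9{(1+|d|)^2}.
\end{equation}

\begin{lemma}\label{lem:toeplitz}
$V_K(\mu)=\bH_K(\mu)+O(1)$ for every probability measure $\mu$ on $\T$.
\end{lemma}
\begin{proof}
Let $\psi_t$ be the unit vector $K^{-1/2}(e(kt))_{0\le k<K}$. Then $\rho_K(\mu)=\int\psi_t\psi_t^*\,d\mu(t)$ and $|\langle\psi_t,\psi_{t'}\rangle|^2=F(t-t')$. The vectors $\psi_{a/K}$, $0\le a<K$, form an orthonormal basis.

Draw $t$ from $\mu$, put $J=\lfloor Kt\rfloor$, and let $R=a$ with conditional probability $F(t-a/K)$. By \eqref{eq:fejer} and \eqref{eq:moment}, the entropy of $R-J\bmod K$ is $O(1)$. So $H(R\mid J)$ and $H(J\mid R)$ are $O(1)$. The law of $R$ is the diagonal of $\rho_K(\mu)$ in the above basis, which gives $V_K(\mu)\le H(R)\le H(J)+O(1)$. Holevo's bound with $\rho_j=\E[\psi_t\psi_t^*\mid J=j]$ gives $V_K(\mu)\ge I(J;R)\ge H(J)-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
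The estimate for $V_{n,K}$ is Lemma \ref{lem:toeplitz}. Put $t_j=b^jx\bmod1$ and $\nu_A=\frac1{|A|}\sum_{j\in A}\delta_{t_j}$. Expanding the squares gives
\[
E_K(A)=\tr\rho_K(\nu_A)^2=\frac1{|A|^2}\sum_{i,j\in A}F(t_i-t_j).
\]
Jensen's inequality applied to the eigenvalues gives $V_K(\nu_A)\ge-\log E_K(A)$. Since $\nu_n^x=\sum_{A\in\mathcal P}\frac{|A|}n\nu_A$, concavity yields $Q_{n,K}\le V_{n,K}$.

For the lower bound, let $M=\lceil\log K\rceil$. Let $p_a$ be the fraction of $j<n$ with $\lfloor Kt_j\rfloor=a$. Give such an index $j$ the level $\min\{M,\lfloor\log(1/p_a)\rfloor\}$. Let $A_m$ be the set of indices of level $m$, and $w_m=|A_m|/n$; empty levels are discarded. Each interval $[a/K,(a+1)/K)$ contains $t_j$ for at most $ne^{-m}$ indices $j\in A_m$. By \eqref{eq:fejer}, $\sum_{j\in A_m}F(t_i-t_j)\le27ne^{-m}$ for each $i$. Thus $E_K(A_m)\le27e^{-m}/w_m$, and
\[
Q_{n,K}(x)\ge\sum_mw_m(m+\log w_m-\log27)\ge\sum_mmw_m-\log(M+1)-\log27 .
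\]
An index of level $m$ satisfies $\log(1/p_a)\le m+1+\log^+\frac1{Kp_a}$. Since $p_a\log^+\frac1{Kp_a}\le\frac1K$, averaging over the indices gives $\bH_K(\nu_n^x)\le\sum_mmw_m+2$. This proves the lower bound. The limit formulas follow from \eqref{eq:scales}.
\end{proof}

\textbf{Remark.} The proof shows that $\lceil\log K\rceil+1$ parts suffice. Any choice of partitions gives a lower bound for the dimension. With a single part, a bound $\limsup_n\sum_{|k|<K}|S_n(k;x)|^2\le K^{1-s}$ for infinitely many $K$ implies $\dimfs(x)\ge s$.

\section{Absolute values of exponential sums for non-normal numbers}\label{sec:moduli}

We now ask what can be learned from the numbers $|S_n(k;x)|$ alone.

\begin{definition}
Two reals $x,y$ are \emph{homometric} if $|S_n(k;x)|-|S_n(k;y)|\to0$ for every $k\in\Z$.
\end{definition}

The word comes from crystallography, and so does the device of comparing a sum with a difference, which we use in part 3 below (see \cite{RS}). Baake and Grimm \cite{BG} showed that the diffraction of a sequence need not constrain its entropy at all. Diffraction is a different invariant from ours, and here a constraint survives.

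\begin{theorem}\label{thm:moduli}
Let $b\ge2$.
\begin{enumerate}
\item If $x,y$ are homometric, then $\dimfs(y)\le2\,\dimfs(x)$ and $\Dimfs(y)\le2\,\Dimfs(x)$.
\item If $0\le s\le t\le\min\{1,2s\}$, there are homometric $x,y$ with $\dimfs(x)=s+O(1/\log b)$ and $\dimfs(y)=t+O(1/\log b)$.
\item If $0<s<1$, there are homometric $x,y$ with $\dimfs(x)=s<\dimfs(y)$.
\end{enumerate}
In parts 2 and 3 the Weyl averages of $x$ and $y$ converge, so both numbers are regular.
\end{theorem}

We need two lemmas. Let $\xi$ be an integer-valued random variable with $\E|\xi|^{1/2}<\infty$, and let $\xi_1,\xi_2,\dots$ be independent copies. The series $X=\sum_{i\ge1}\xi_ib^{-i}$ converges almost surely, and $\E|X|^{1/2}<\infty$. Let $\mu_\xi$ be the law of $X\bmod1$, and put $\phi_\xi(\tau)=\E\,e(\tau\xi)$. Then
\[
\widehat{\mu_\xi}(k)=\prod_{i\ge1}\phi_\xi(k/b^i).
\]
The measure $\mu_\xi$ is invariant and ergodic, being a factor of a Bernoulli shift. So $\W_x=\{\mu_\xi\}$ for $\mu_\xi$-almost every $x$, and both dimensions of such an $x$ equal $h(\mu_\xi)$. If $|\phi_\xi|=|\phi_{\xi'}|$, then such points for $\mu_\xi$ and $\mu_{\xi'}$ are homometric.

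\begin{lemma}\label{lem:digits}
Let $R_n=\sum_{i=1}^n\xi_ib^{n-i}$. Then $h(\mu_\xi)\log b=\lim_n\frac1nH(R_n\bmod b^n)$, and
\[
H(\xi\bmod b)\le h(\mu_\xi)\log b\le H(\xi).
\]
\end{lemma}
\begin{proof}
The difference $\lfloor b^nX\rfloor-R_n$ has the law of $\lfloor X\rfloor$, which has finite entropy by \eqref{eq:moment}. This proves the limit formula, and the upper bound follows. For the lower bound, condition on $\xi_{i+1},\dots,\xi_n$. This fixes the lowest $n-i$ digits of $R_n\bmod b^n$, and the next digit is $\xi_i$ plus a constant, modulo $b$. Now apply the chain rule, starting from the lowest digit.
\end{proof}

The next lemma lifts a distribution from $\Z/N\Z$ to $\Z$ so that the absolute value of the transform does not depend on the original phases.

\begin{lemma}\label{lem:lift}
Let $p$ be a distribution on $\{0,\dots,N-1\}$, and $\widehat p(j)=\sum_rp(r)e(jr/N)$. There is an integer-valued $\zeta$ such that $\zeta\bmod N$ has law $p$,
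\[
\Pr(\lfloor\zeta/N\rfloor=a)=O\bigl((1+|a|)^{-2}\bigr),\qquad\text{and}\qquad|\phi_\zeta(\tau)|=\sum_{j\in\Z}\Lambda(N\tau-j)\,|\widehat p(j)|,
\]
where $\Lambda(v)=\max\{0,1-2|v|\}$.
\end{lemma}
\begin{proof}
Let $\omega(u)=\frac12\bigl(\frac{\sin(\pi u/2)}{\pi u/2}\bigr)^2$, whose Fourier transform is $\Lambda$. Poisson summation gives
\[
\sum_{a\in\Z}\omega(a+u)\,e((a+u)v)=\sum_{j\in\Z}\Lambda(v-j)\,e(ju).
\]
At $v=0$ this says $\sum_a\omega(a+u)=1$. So $\Pr(\zeta=Na+r)=p(r)\,\omega(a+r/N)$, for $a\in\Z$ and $0\le r<N$, defines a distribution with the first two properties. Taking $u=r/N$ and $v=N\tau$ gives $\phi_\zeta(\tau)=\sum_j\Lambda(N\tau-j)\widehat p(j)$. At most one term of this sum is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
\emph{Part 1.} The Fourier coefficients of $\nu_n^x*\check\nu_n^x$ are $|S_n(k;x)|^2$. For fixed $K$, von Neumann entropy is uniformly continuous in the matrix, so $V_K(\nu_n^x*\check\nu_n^x)-V_K(\nu_n^y*\check\nu_n^y)\to0$. Lemma \ref{lem:toeplitz} and \eqref{eq:conv} then give $\bH_K(\nu_n^y)\le2\bH_K(\nu_n^x)+O(1)$ for all large $n$. Apply \eqref{eq:scales}.

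\emph{Part 2.} By Bertrand's postulate there is a prime $q$ with $b^{t-s}\le q\le2b^{t-s}$. Let $N=q^2+q+1$ and $M=\lfloor b^{2s-t}\rfloor$, so that $MN\le7b^t\le7b$. By Singer's theorem \cite{Singer}, there is a set $D\subset\Z/N\Z$ of size $q+1$ such that each nonzero residue is a difference of elements of $D$ in exactly one way. Let $p_1$ be uniform on $D$. For $j\not\equiv0\pmod N$,
\[
(q+1)^2|\widehat{p_1}(j)|^2=q+1+\sum_{r=1}^{N-1}e(jr/N)=q .
\]
Put $\eta=\sqrt q/(q+1)$ and $p_2=\eta\delta_0+(1-\eta)u$, where $u$ is uniform on $\Z/N\Z$. Then $|\widehat{p_1}|=|\widehat{p_2}|$. We have $H(p_1)=(t-s)\log b+O(1)$. Since $H(p_2)\ge(1-\eta)\log N$ and $\eta\log N=O(1)$, we also have $H(p_2)=2(t-s)\log b+O(1)$.

For $p\in\{p_1,p_2\}$, take $\zeta$ from Lemma \ref{lem:lift}. Put $\xi=M\zeta+U$, where $U$ is independent of $\zeta$ and uniform on $\{0,\dots,M-1\}$. The function $|\phi_\xi|$ is the same for both choices of $p$. Let $T=\lfloor\zeta/N\rfloor$. Its tail bound shows that $\E|\xi|^{1/2}<\infty$ and $\E\log(1+|T|)=O(1)$. Also $|\xi|/b\le7(|T|+1)$. By \eqref{eq:moment}, both $T$ and $\lfloor\xi/b\rfloor$ have entropy $O(1)$. Hence $H(\xi)$ and $H(\xi\bmod b)$ both equal $H(p)+\log M+O(1)$. By Lemma \ref{lem:digits}, $h(\mu_\xi)$ is $s+O(1/\log b)$ for $p_1$ and $t+O(1/\log b)$ for $p_2$.

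\emph{Part 3.} Let $\beta,\beta'$ be independent bits, each equal to $1$ with a small probability $p$. Put $\xi=\beta+\beta'$ and $\xi'=\beta-\beta'$. Then $|\phi_\xi|=|\phi_{\xi'}|$, and Lemma \ref{lem:digits} gives
\begin{equation}\label{eq:sum}
h(\mu_\xi)\log b\le H(\xi)=2H(\beta)-2p(1-p)\log2 .
\end{equation}
The pair $(\xi',\beta\beta')$ determines $(\beta,\beta')$, so $H(\xi')\ge2H(\beta)-O(p^2\log\frac1p)$.

Form $R_n$ from copies $\xi'_1,\dots,\xi'_n$. Let $\gamma_i=\xi'_i$ if $i<n$ and $\xi'_{i+1}\ne0$, and let $\gamma_i=0$ otherwise. Then $H(\gamma_i)=O(p^2\log\frac1p)$. The string $(\xi'_i-\gamma_i)_{i\le n}$ over $\{-1,0,1\}$ has no two adjacent nonzero entries.

A string of this kind is determined by its value in base $b$. Indeed, suppose two of them have the same value, and look at the lowest place where they differ. The difference there is divisible by $b$, so $b=2$ and the entries are $1$ and $-1$. Both strings then vanish in the next place, and the values differ modulo four times the place value, a contradiction.

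Thus $R_n$ and the $\gamma_i$ determine all the $\xi'_i$. Since $|R_n|<b^n$, its residue modulo $b^n$ determines it up to two choices. Lemma \ref{lem:digits} now gives $h(\mu_{\xi'})\log b\ge2H(\beta)-O(p^2\log\frac1p)$. Comparing with \eqref{eq:sum}, we can fix $p$ so small that $h(\mu_\xi)<\min\{s,h(\mu_{\xi'})\}$.

Choose $\theta\in(0,1)$ with $\theta h(\mu_\xi)+1-\theta=s$. Lemma \ref{lem:mix} gives $x,y$ with $\W_x=\{\theta\mu_\xi+(1-\theta)\lambda\}$ and $\W_y=\{\theta\mu_{\xi'}+(1-\theta)\lambda\}$. They are homometric, and $\dimfs(x)=s<\dimfs(y)$ because $h$ is affine.
\end{proof}

Part 1, part 3 and the classical Weyl criterion together give the following.

\begin{corollary}
In every base, the set $\{x:\dimfs(x)=s\}$, where $0\le s\le1$, is closed under homometry if and only if $s\in\{0,1\}$.
\end{corollary}

\section{Change of finite-state dimension under real arithmetic}\label{sec:arith}

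\begin{theorem}[Sharp form of Rauzy's theorem]\label{thm:rauzy}
Let $b\ge2$, and let $\mathcal N$ be the set of numbers normal to base $b$.
\begin{enumerate}
\item For every $y$, $\ \{\dimfs(x+y):x\in\mathcal N\}=[1-\Dimfs(y),1]$.
\item For every $y$, $\ (1-\dimfs(y),1]\subseteq\{\Dimfs(x+y):x\in\mathcal N\}\subseteq[1-\dimfs(y),1]$.
\item The value $1-\dimfs(y)$ in part 2 is attained when $y$ is normal. It is not attained for almost every $y$ with independent digits equal to $0$ and $1$ with probabilities $\frac23$ and $\frac13$.
\end{enumerate}
\end{theorem}

The main task is to find $z$ such that $y+z$ is normal and $z$ carries only the information that $y$ lacks. The block statistics of $y$ need not converge. Normality of $y+z$ involves blocks of every length, while $z$ has to be compressed by one fixed code. We meet both demands with a transport inequality whose cost function does not depend on the distribution being transported.

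\subsection{Transport to the uniform distribution}

Tao \cite[Section 4]{Tao} showed that a distribution $p$ on a group of order $N$ can be made uniform by adding a dependent random variable of entropy $O(\log N-H(p)+1)$. We follow his plan of splitting $p$ into level sets and flattening each by random shifts. We need the leading constant to be $1$, and the shifts to be chosen independently of $p$. For this we use random sets with small exponential sums, as in Alon and Roichman \cite{AR}.

\begin{lemma}\label{lem:transport}
There is an absolute constant $C$ with the following property. For every $N\ge16$ there is a positive probability distribution $\pi$ on $G=\Z/N\Z$ such that, with $c=-\log\pi$, every distribution $p$ on $G$ admits a pair $(X,Y)$ with $X$ uniform, $Y$ of law $p$, and
\[
\E\,c(X-Y)\le\log N-H(p)+C\log\log N .
\]
\end{lemma}
\begin{proof}
Let $M=\lceil\log N\rceil$. For $0\le m\le M$, put $\tau_m=M^{-2}e^{-m/2}$ and $n_m=\lceil8M^5e^m\rceil$. Let $\alpha_m$ be the empirical distribution of $n_m$ independent uniform elements of $G$. Apply Hoeffding's inequality to real and imaginary parts. The probability that $|\widehat{\alpha_m}(j)|>\tau_m$ for some $j\not\equiv0$ is at most
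\[
4N\exp(-n_m\tau_m^2/4)\le4Ne^{-2M}<1 .
\]
Fix the $\alpha_m$ so that this does not happen. Let $u$ be uniform on $G$, and put
\[
\pi=\frac1{M+2}\Bigl(u+\sum_{m=0}^M\alpha_m\Bigr).
\]
Then $c\le M+\log(M+2)$ everywhere, and $c\le m+O(\log M)$ on the support of $\alpha_m$.

Given $p$, let $m(g)\le M$ be the least integer $m\ge0$ with $Np(g)\le e^m$. Let $Y$ have law $p$. Since $p(g)\log^+\frac1{Np(g)}\le\frac1N$,
\[
\E\,m(Y)\le1+\E\log^+(Np(Y))\le\log N-H(p)+2 .
\]
Given $Y$, draw $Z$ from $\alpha_{m(Y)}$. Then $\E\,c(Z)\le\log N-H(p)+O(\log M)$.

Let $p_m$ be the restriction of $p$ to $\{g:m(g)=m\}$, and let $w_m$ be its mass. The law of $Y+Z$ is $\sum_mp_m*\alpha_m$. We have $\|p_m\|_2^2\le e^m/N$, so the Cauchy--Schwarz inequality and Parseval's identity give
\[
\|p_m*\alpha_m-w_mu\|_1\le\sqrt N\,\|p_m*\alpha_m-w_mu\|_2\le\sqrt N\,\tau_m\|p_m\|_2\le M^{-2}.
\]
The law of $Y+Z$ is therefore within $(M+1)/M^2\le2/M$ of $u$ in $\ell^1$. On an enlarged probability space there is a uniform $X$ with $\Pr(X\ne Y+Z)\le1/M$. Finally, $\E\,c(X-Y)\le\E\,c(Z)+(M+\log(M+2))/M$.
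\end{proof}

The inequality extends to blocks by Marton's sequential coupling \cite{Marton}.

\begin{lemma}\label{lem:tensor}
With the same $c$, every distribution $p$ on $G^L$ admits a pair $(X,Y)$ with $X$ uniform on $G^L$, $Y$ of law $p$, and
\[
\sum_{i=1}^L\E\,c(X_i-Y_i)\le L\log N-H(p)+CL\log\log N .
\]
\end{lemma}
\begin{proof}
Generate the pairs $(X_i,Y_i)$ in order. Given the earlier pairs, apply Lemma \ref{lem:transport} to the conditional law under $p$ of the $i$th coordinate given $Y_1,\dots,Y_{i-1}$. Then $Y$ has law $p$. Each $X_i$ is uniform given the past, so $X$ is uniform. Sum the bounds and use the chain rule.
\end{proof}

\subsection{Completing a real number to a normal number}

\begin{lemma}\label{lem:complete}
For every $y$ and $\epsilon>0$ there is a normal $x$ such that $z=x-y$ satisfies
\[
\Dimfs(z)\le1-\dimfs(y)+\epsilon\quad\text{and}\quad\dimfs(z)\le1-\Dimfs(y)+\epsilon .
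\]
\end{lemma}
\begin{proof}
Replacing $b$ by a power, we may assume that $b\ge16$ and $C\log\log b+\log2<\epsilon\log b$. Identify digits with elements of $\Z/b\Z$, and take $\pi$ and $c$ from Lemma \ref{lem:transport} with $N=b$.

\emph{Step 1: windows.} Write $L_k=2^k$. By the disjoint block formulas for the dimensions, there are $\delta_k\to0$ and integers $t_1<t_2<\cdots$ such that:
\begin{enumerate}
\item[(a)] $t_k\ge3k$ and $2^{t_k-2k}\ge k\,b^{2L_k}$;
\item[(b)] $H^d_{L_k}(y_0^{n-1})\ge\dimfs(y)-\delta_k$ for all multiples $n\ge2^{t_k}$ of $L_k$;
\item[(c)] $H^d_{L_k}(y_0^{n-1})\ge\Dimfs(y)-\delta_k$ for some multiple $n\in[2^{t_k},2^{t_{k+1}})$ of $L_k$.
\end{enumerate}
For $t_k\le t<t_{k+1}$, cut the positions $[2^t,2^{t+1})$ into $2^k$ intervals of length $2^{t-k}$. Call these \emph{windows of order $k$}. Cut each such window $W$ into $2^{t-2k}$ blocks of length $L_k$, and let $p_W$ be the empirical distribution of the corresponding blocks of $y$. Put
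\[
h_W=\frac{H(p_W)}{L_k\log b},\qquad \Gamma(n)=\sum_{W\subseteq[0,n)}|W|\,h_W .
\]
We claim that
\begin{equation}\label{eq:claim}
\liminf_n\frac{\Gamma(n)}n\ge\dimfs(y),\qquad\limsup_n\frac{\Gamma(n)}n\ge\Dimfs(y).
\end{equation}

Let $2^t\le n<2^{t+1}$, where $t_k\le t<t_{k+1}$, $L_k\mid n$, and $k$ is large enough that $t-k\ge t_1$. At most $(k+1)2^k$ windows lie in $[2^{t-k},n)$. They have order at most $k$, and they cover all but $2^{1-k}n$ positions of $[0,n)$. Their endpoints are multiples of $2^{t-2k}$, and hence of $L_k$ by (a).

Choose one of the disjoint $L_k$-blocks of $y_0^{n-1}$ uniformly, and condition on which of these windows, if any, contains it. If that window $W$ has order $k'$, the block consists of $2^{k-k'}$ sub-blocks whose laws average to $p_W$. By subadditivity and concavity, its conditional entropy is at most $2^{k-k'}H(p_W)=L_kh_W\log b$. Therefore
\[
H^d_{L_k}(y_0^{n-1})\le\frac{\Gamma(n)}n+2^{1-k}+\frac{\log((k+1)2^k+1)}{L_k\log b}.
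\]
The last two terms tend to $0$ as $k\to\infty$. Since $\Gamma$ is nondecreasing and $L_k=o(n)$, properties (b) and (c) give \eqref{eq:claim}.

\emph{Step 2: the digits of $x$.} Put $x_i=0$ for $i<2^{t_1}$. Let $W$ be a window of order $k$ with $m$ blocks. Let $\kappa(u,v)=\Pr(X=u,Y=v)$ be the joint law that Lemma \ref{lem:tensor} gives for $p_W$. For each $v$, round the numbers $m\kappa(u,v)$ up or down to integers $m(u,v)$, preserving their sum over $u$, which is the integer $mp_W(v)$. Write the block $u$ into $x$ at $m(u,v)$ of the places where $y$ has the block $v$.

By (a), the joint empirical distribution of the blocks of $x$ and $y$ in $W$ is within $b^{2L_k}/m\le1/k$ of $\kappa$ in $\ell^1$. So the blocks of $x$ in $W$ are within $1/k$ of uniformly distributed, and
\begin{equation}\label{eq:cost}
\sum_{i\in W}c(x_i-y_i)\le|W|\Bigl((1-h_W)\log b+C\log\log b+\frac{\max c}k\Bigr).
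\end{equation}

Fix $j$. In every window of order $k\ge j$, the disjoint $L_j$-blocks of $x$ are also within $1/k$ of uniformly distributed. The window containing position $n$ has length $o(n)$. Hence $H^d_{L_j}(x_0^{n-1})\to1$ for every $j$, and these digits are the expansion of a normal number $x$.

\emph{Step 3: compressing $z$.} Each digit $z_i$ is congruent to $x_i-y_i$ or $x_i-y_i-1$ modulo $b$. The distribution $\pi'(g)=\frac12(\pi(g)+\pi(g+1))$ therefore satisfies $-\log\pi'(z_i)\le c(x_i-y_i)+\log2$. Gibbs' inequality and \eqref{eq:cost} give
\[
H_1(z_0^{n-1})\le\frac1{n\log b}\sum_{i<n}\log\frac1{\pi'(z_i)}\le1-\frac{\Gamma(n)}n+\epsilon+o(1).
\]
The upper and lower limits of the left side are at least $\Dimfs(z)$ and $\dimfs(z)$, respectively. The lemma follows from \eqref{eq:claim}.
\end{proof}

\subsection{The range of the dimension of a sum}

\begin{proof}[Proof of Theorem \ref{thm:rauzy}]
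Let $x$ be normal. By \eqref{eq:known}, $\dimfs(x+y)\ge1-\Dimfs(y)$. Writing $x=-y+(x+y)$, the same inequality gives $1\le\dimfs(y)+\Dimfs(x+y)$. Lemma \ref{lem:complete}, applied to $-y$, shows that both lower bounds can be approached arbitrarily closely.

\emph{The minimum in part 1.} By Theorem \ref{thm:lnp}, for each $m\ge1$ there are a normal $u_m$ and a measure $\mu_m\in\W_{u_m+y}$ with $h(\mu_m)<1-\Dimfs(y)+1/m$. Let $m_1,m_2,\dots$ list every positive integer infinitely often, and put $x^{(i)}=u_{m_i}$. Choose $1=n_1<n_2<\cdots$ with $n_{i+1}\ge in_i$ such that, for $0<|k|\le i$,
\[
|S_{n_{i+1}}(k;x^{(i)}+y)-\widehat{\mu_{m_i}}(k)|\le\frac1i\qquad\text{and}\qquad|S_n(k;x^{(i+1)})|\le\frac1i\ \text{ for all }n\ge n_{i+1}.
\]
Let $x$ have the digits of $x^{(i)}$ on $[n_i,n_{i+1})$, and $x_0=0$. By \eqref{eq:copy}, for $w\in\{0,y\}$ and $n_i\le n\le n_{i+1}$,
\begin{equation}\label{eq:splice}
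S_n(k;x+w)=S_n(k;x^{(i)}+w)+\frac{n_i}n\Bigl(S_{n_i}(k;x+w)-S_{n_i}(k;x^{(i)}+w)\Bigr)+O\Bigl(\frac{|k|}n\Bigr).
\end{equation}
At $n=n_{i+1}$ the middle term is $O(1/i)$. Taking $w=y$, we see that every $\mu_m$ lies in $\W_{x+y}$, so $\dimfs(x+y)\le1-\Dimfs(y)$. Taking $w=0$ and $k\ne0$, we get $S_{n_{i+1}}(k;x)\to0$. Substituting this back into \eqref{eq:splice} gives $S_n(k;x)\to0$. So $x$ is normal and attains the minimum.

\emph{Intermediate values in parts 1 and 2.} Let $x'$ be normal. Choose $x''$ such that both $x''$ and $x''+y$ are normal; almost every real will do. For $\theta\in[0,1]$, Lemma \ref{lem:mix} gives a normal $x$ with
\[
\W_{x+y}=\{\theta\mu+(1-\theta)\lambda:\mu\in\W_{x'+y}\}.
\]
Then $\dimfs(x+y)=\theta\,\dimfs(x'+y)+1-\theta$, and likewise for $\Dimfs$. So every value between an attained value and $1$ is attained. This proves parts 1 and 2.

\emph{Part 3.} If $y$ is normal, take $x=-y$. Now let $y$ have the limiting block frequencies of the stated independent digits, as almost every such $y$ does. Its dimension is $s=H(\frac23,\frac13)/\log b>0$. Suppose that $x$ is normal and that $z=x+y$ has $\Dimfs(z)=1-s$.

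Take a weak limit point of the empirical measures of the shifts of the digit sequence $\langle(y_i,z_i)\rangle$. It is the law of a stationary process $\langle(Y_i,Z_i)\rangle$ in which the $Y_i$ are independent. Put $\bar Y=\sum_iY_ib^{-i-1}$ and $\bar Z=\sum_iZ_ib^{-i-1}$, modulo $1$. The law of $\bar Z$ lies in $\W_z$, and $\bar Z-\bar Y$ is uniform because $x$ is normal.

The blocks $Y_0^{l-1}$ and $Z_0^{l-1}$ determine the first $l$ digits of $\bar Z-\bar Y$ up to three choices. So their joint entropy is at least $l\log b-\log3$. On the other hand,
\[
H(Y_0^{l-1})=sl\log b,\qquad H(Z_0^{l-1})\le l\log b\cdot\limsup_nH_l(z_0^{n-1})=(1-s+o(1))\,l\log b .
\]
Hence $I_l=I(Y_0^{l-1};Z_0^{l-1})$ is $o(l)$. Disjoint blocks of $Y$ are independent, so $I_{rl}\ge rI_l$ for all $r$. It follows that every $I_l$ is $0$, and $\bar Y$ and $\bar Z$ are independent.

For $k\ne0$ we now have $\E\,e(k\bar Z)\cdot\E\,e(-k\bar Y)=0$. The second factor is $\prod_{i\ge1}\bigl(\frac23+\frac13e(-k/b^i)\bigr)$. It is nonzero, since its factors are nonzero and tend to $1$ geometrically. So $\bar Z$ is uniform and $\Dimfs(z)=1$, a contradiction.
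\end{proof}

Putting $z=-(x+y)$ turns the theorem into a criterion for both dimensions.

\begin{corollary}[Weyl's criterion with a correction term]
For $y\in\T$, let $\mathcal Z_y$ be the set of $z$ such that $S_n(k;y+z)\to0$ for every $k\ne0$. Then
\[
\dimfs(y)=1-\inf_{z\in\mathcal Z_y}\Dimfs(z),\qquad\Dimfs(y)=1-\min_{z\in\mathcal Z_y}\dimfs(z).
\]
The infimum cannot in general be replaced by a minimum.
\end{corollary}

Since $\Dimfs(qy)=\Dimfs(y)$ for rational $q\ne0$ \cite{DLN}, part 1 and \eqref{eq:known} also give the best constant for every translation.

\begin{corollary}
For every real $y$ and nonzero rational $q$,
\[
\max_x\,|\dimfs(x+qy)-\dimfs(x)|=\Dimfs(y),
\]
and the maximum is attained at a normal $x$.
\end{corollary}

Finally, for regular $y$ the triangle inequalities are the only constraints on the strong dimensions, whether or not $x$ is normal.

\begin{corollary}
Let $y$ be regular, with dimension $s$. The closure of $\{(\Dimfs(x),\Dimfs(x+y)):x\in\T\}$ is the polygon
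\[
\{(s_1,s_2)\in[0,1]^2:\ |s_1-s_2|\le s\le s_1+s_2\}.
\]
\end{corollary}
\begin{proof}
The inequalities are necessary by \eqref{eq:known}. The polygon is the convex hull of $(0,s)$, $(s,0)$, $(1,1)$, $(1,1-s)$ and $(1-s,1)$. Given $\epsilon>0$, Theorem \ref{thm:rauzy} provides a normal $x'$ such that both dimensions of $x'+y$ lie in $[1-s,1-s+\epsilon]$. Choose $x''$ with $x''$ and $x''+y$ normal.

Match the five vertices, in order, with the numbers $u=0,\ -y,\ x'',\ x',\ -x'-y$. In each case all measures in $\W_u$ and in $\W_{u+y}$ have entropy within $\epsilon$ of the first and second coordinate, respectively. Given a convex combination of the vertices, apply Lemma \ref{lem:mix} with the same weights to obtain $x$. Every measure in $\W_x$, or in $\W_{x+y}$, is the corresponding mixture of limit measures of the five numbers, or of their translates by $y$. Since $h$ is affine, both coordinates are matched within $\epsilon$.
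\end{proof}

\end{document}
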